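# The homogenization limit of KPP spreading speeds in stationary ergodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Smaily, Hamel and Roques proved that the KPP speed in a one-dimensional medium of period $L$ tends to the homogenized speed as $L\to0$, with a correction of order $L^2$. We determine the limit for general stationary ergodic media in every dimension. It need not be the homogenized speed. In dimension one, and for finite-range media in all dimensions, we compute it explicitly and find a sharp threshold for the validity of the periodic formula. In dimension one we also find the exact rate of convergence for a large class of media, and we answer a question of Nadin on strict monotonicity in $L$.

## 1. Setting and known results

Let $(\tau_x)_{x\in\mathbb R^d}$ be a measurable, measure-preserving, ergodic action on $(\Omega,\mathcal F,\mathbb P)$. We identify a random variable $g$ with the stationary field $g(x)=g(\tau_x\omega)$. We study

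$$\partial_tu=\nabla\cdot(A(x/L)\nabla u)+f(x/L,u),\qquad t>0,\ x\in\mathbb R^d, \tag{1}$$

with a nonzero, continuous, compactly supported initial datum with values in $[0,1]$. Our assumptions are:

- $A$ is stationary, symmetric, bounded, uniformly elliptic and uniformly continuous, all uniformly in $\omega$.
- $f(x,s)$ is measurable in $x$ and uniformly Lipschitz in $s\in[0,1]$, with $f(x,0)=0\ge f(x,1)$.
- For a bounded stationary field $\mu$, which may change sign, $f(x,s)\le\mu(x)s$, and $f(x,s)/s\to\mu(x)$ uniformly as $s\downarrow0$.

Write $|q|_A^2=q\cdot Aq$ and $\bar\mu=\mathbb E\mu$, and let $\bar A$ be the homogenized matrix. When $d=1$ we write $A=a$ and $\bar A=\bar a=(\mathbb E\,a^{-1})^{-1}$. The following is known about the speed $c_L$.

**Periodic media.** For $d=1$ and $\bar\mu>0$, El Smaily, Hamel and Roques [1] proved $c_L\to2\sqrt{\bar a\bar\mu}$ and computed the $L^2$ correction. Nadin [2] extended the limit to all dimensions and proved that $c_L$ is nondecreasing in $L$. Ito [3] characterized the equality $c_L=2\sqrt{\bar a\bar\mu}$.

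**Almost periodic media.** Liang, Xu and Zhou [4] proved convergence to the homogenized speed in all dimensions, for operators in nondivergence form. They bound the error from above by a modulus of almost periodicity.

**Random media.** For $d=1$, Nadin [5] proved that $c_L\ge2\sqrt{\bar a\bar\mu}$ and that $c_L$ is nondecreasing. He proved strict monotonicity when $a$ is constant and $\mu$ is not, and left the case of nonconstant $a$ open. For fixed $L$, deterministic spreading sets are constructed in [6], and variational formulas for related exponents appear in [5, 7, 8]. For constant diffusion, the small-potential asymptotics of Lyapunov exponents are known for i.i.d. lattice potentials [9] and Poissonian potentials [10]. These are linear counterparts of special cases of Theorem 2 below.

To my knowledge, the limit of $c_L$ as $L\to0$ has not been determined for stationary ergodic media, even when $d=1$.

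## 2. New results

Let $g_R(x)$ be the average of $g$ over the cube $x+Q_R$, where $Q_R=[-R/2,R/2]^d$. For bounded $g$, define the *upper mean*

$$\mathsf M(g)=\inf_{R>0}\operatorname*{ess\,sup}g_R=\lim_{R\to\infty}\operatorname*{ess\,sup}g_R\ \ge\ \mathbb Eg.$$

The two expressions agree because $|(g_R)_{R'}-g_{R'}|\le C\|g\|_\infty R/R'$. Throughout, we assume only

$$\mu^+:=\mathsf M(\mu)>0,$$

which is weaker than $\bar\mu>0$.

Let $\mathcal S$ be the space of bounded stationary fields that are Lipschitz in $x$, uniformly in $\omega$. Let $L^2_{\rm pot}$ be the closure of $\nabla\mathcal S$ in $L^2(\Omega;\mathbb R^d)$, and put $\mathcal G=\mathbb R^d\oplus L^2_{\rm pot}$. Thus

$$|p|_{\bar A}^2=\min\{\mathbb E|q|_A^2:q\in\mathcal G,\ \mathbb Eq=p\}.$$

Let $\mathcal P=\{\rho\in\mathcal S:\operatorname{ess\,inf}\rho>0,\ \mathbb E\rho=1\}$. For $L>0$ set

$$I(\rho)=\mathbb E\frac{|\nabla\rho|_A^2}{4\rho},\qquad \Lambda_L(V)=\sup_{\rho\in\mathcal P}\big\{\mathbb E[\rho V]-L^{-2}I(\rho)\big\},$$

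and put $\Lambda_0=\mathsf M$. For $L\ge0$ define

$$H_L(p)=\inf\big\{\Lambda_L(\mu+|q|_A^2):q\in\mathcal G\cap L^\infty,\ \mathbb Eq=p\big\},$$

$$W_L=\{v:v\cdot p\le H_L(p)\text{ for all }p\},\qquad c_L(e)=\inf_{\lambda>0}\frac{H_L(\lambda e)}{\lambda}.$$

Since $H_L$ is convex, $c_L(\cdot)$ is the support function of $W_L$. When $d=1$ we write $c_L=c_L(\pm1)$.

**Theorem 1 (general media, every dimension).**

(a) *For $L>0$, $W_L$ is the spreading set of (1). Almost surely, for every $\varepsilon\in(0,1)$,*

$$\limsup_{t\to\infty}\frac1t\log\sup_{x\notin(1+\varepsilon)tW_L}u(t,x)<0,\qquad \lim_{t\to\infty}\frac1t\log\inf_{x\in tW_L}u(t,x)=0.$$

*For each $v\in\operatorname{int}W_L$ there is $\vartheta>0$ such that, almost surely, $(t,tv)$ is at distance $o(t)$ from the space-time set $\{u\ge\vartheta\}$. If $\operatorname{ess\,inf}\mu>0$, then also $\liminf_{t\to\infty}\inf_{(1-\varepsilon)tW_L}u(t,\cdot)>0$.*

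(b) *As $L\downarrow0$, we have $H_L\downarrow H_0$, $W_L\downarrow W_0$ and $c_L(e)\downarrow c_0(e)$.*

So the limit is given by the usual cell problem with the expectation replaced by the upper mean. Part (a) is a multidimensional version of Nadin's formula [5]. We prove it because we need it under the present hypotheses. In the setting of [1], it identifies $c_L$ with the spreading speed, which is the minimal speed of pulsating fronts.

Call the medium *uniquely ergodic* if $\Omega$ is compact metric, the action and $A,\mu$ are continuous, and $\mathbb P$ is the only invariant probability. This includes continuous periodic and almost periodic coefficients, and it implies $\mu^+=\bar\mu$. Say that the medium has *finite range* if $(A,\mu)$ generates $\mathcal F$ and, for some $r_0$, its restrictions to any two sets at distance at least $r_0$ are independent.

**Theorem 2 (explicit limit).** *Suppose that $d=1$, or that the medium is uniquely ergodic, or that it has finite range. Then $H_0(p)=\max\{\mu^+,\bar\mu+|p|_{\bar A}^2\}$, and*

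$$\lim_{L\to0}c_L(e)=\begin{cases}2\sqrt{\bar\mu}\;|e|_{\bar A}&\text{if }\mu^+\le2\bar\mu,\\[1ex] \dfrac{\mu^+}{\sqrt{\mu^+-\bar\mu}}\,|e|_{\bar A}&\text{if }\mu^+>2\bar\mu.\end{cases} \tag{2}$$

For these media, the formula of [1] therefore holds if and only if $\mu^+\le2\bar\mu$.

For example, let $A=\mathrm{Id}$. Let $\mu=1$ on a Poisson union of unit balls with volume fraction $\theta$, and $\mu=0$ elsewhere. The limit is $2\sqrt\theta$ for $\theta\ge1/2$, but $(1-\theta)^{-1/2}$ for $\theta\le1/2$. It stays above $1$ however scarce the habitat is.

The hypothesis of Theorem 2 cannot simply be dropped. Take $d=2$, $A=\mathrm{Id}$ and $\mu=\mu(x_2)$, with translations in $x_1$ acting trivially. Every $q\in\mathcal G$ has constant first component, so $c_0(e_1)=2\sqrt{\mu^+}$. This exceeds (2) whenever $\mu^+>\bar\mu$.

Now let $d=1$, and set

$$\gamma_0=\max\{2\bar\mu,\mu^+\},\quad \lambda_0=\sqrt{\frac{\gamma_0-\bar\mu}{\bar a}},\quad b=\frac{\bar a}a,\quad F=\frac{\mu-\bar\mu}{\gamma_0-\bar\mu}+b-1.$$

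Then $c_0=\gamma_0/\lambda_0$ by (2).

**Theorem 3 (strict monotonicity).** *Let $d=1$. If $F\equiv0$, then $c_L=c_0$ for all $L$. Otherwise $L\mapsto c_L$ is strictly increasing on $(0,\infty)$.*

Write $\langle g\rangle=\mathbb E[bg]$. By the standard time change for flows, stationary fields viewed as functions of $y=\int_0^xb$ are stationary and ergodic under $\langle\cdot\rangle$. Let $\nu$ be the spectral measure of $F/b$ in this variable, so that its covariance is $\int e^{i\xi y}d\nu(\xi)$. Put

$$\mathcal E(L)=\frac{\gamma_0\lambda_0}2\int_{\mathbb R}\frac{L^2}{\xi^2+4\lambda_0^2L^2}\,d\nu(\xi).$$

**Theorem 4 (sharp rate).** *Let $d=1$. Suppose that for some constant $C$, almost surely,*

$$\int_J(\mu-\gamma_0)\,dx\le C\quad\text{for all bounded intervals }J. \tag{B}$$

*This holds if $\mu^+<2\bar\mu$, if $\mu\le\gamma_0$, or if the medium has finite range. Then, as $L\to0$:*

(a) *$c_L-c_0\asymp\mathcal E(L)$.*

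(b) *In uniquely ergodic media, $c_L-c_0=(1+o(1))\,\mathcal E(L)$.*

(c) *In finite-range media,*

$$c_L=c_0+\frac{\gamma_0\sigma^2}{8}L+o(L),\qquad \sigma^2=\int_{\mathbb R}\mathbb E[F(0)F(x)]\,dx.$$

For periodic media, (b) recovers the $L^2$ term of [1]. For the almost periodic medium $a=1$, $\mu=1+\sum_{n\ge1}2^{-\beta n/2}\cos(2^{-n}x)$ with $0<\beta<2$, it gives $c_L-c_0\asymp L^\beta$. So every exponent in $(0,2]$ occurs.

**Standard tools.** We use the following facts from [11, Ch. 7]. Realizations of $q\in\mathcal G$ are gradients. Realizations of fields orthogonal to $L^2_{\rm pot}$ are divergence free. If $g\in L^r(\Omega)$ with $r\in\{1,2\}$, then almost surely $g(T\,\cdot)\rightharpoonup\mathbb Eg$ in $L^r_{\rm loc}$ as $T\to\infty$.

Since $f/u$ is bounded, $u$ satisfies the local $L^2$–$L^\infty$ estimate and the Harnack inequality [12]. After chaining, the latter reads

$$\log u(t,x)\ge\log u(s,y)-C\Big(1+t-s+\frac{|x-y|^2}{t-s}\Big),\qquad1\le s<t. \tag{3}$$

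## 3. Proof of Theorem 1

**Lemma 5.** (i) *If $V\in L^1(\Omega)$ and $\Lambda_L(V)<\infty$, then almost surely, for all $w\in C^1_c(\mathbb R^d)$,*

$$\int\big(Vw^2-L^{-2}|\nabla w|_A^2\big)\,dx\le\Lambda_L(V)\int w^2\,dx. \tag{4}$$

(ii) *If $V$ is bounded, then $\Lambda_L(V)\downarrow\mathsf M(V)$ as $L\downarrow0$.*

*Proof.* (i) Fix $w$ and an event $E$. Put $\rho(\omega)=\varepsilon+\int1_E(\tau_{-z}\omega)w(z)^2dz$. Cauchy–Schwarz and stationarity give $I(\rho)\le\mathbb E[1_E\int|\nabla w|_A^2]$. Insert this in

$$\mathbb E[\rho V]-L^{-2}I(\rho)\le\Lambda_L(V)\,\mathbb E\rho$$

and let $\varepsilon\to0$. The result is (4) integrated over $E$. As $E$ is arbitrary, (4) holds almost surely. Conclude with a countable dense family of $w$.

(ii) Monotonicity is clear. Taking for $w$ a cutoff of $Q_R$ in (4) gives $V_R\le\Lambda_L(V)+O(1/R)$, so $\mathsf M(V)\le\Lambda_L(V)$. Conversely, for $\rho\in\mathcal P$,

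$$\mathbb E|\rho-\rho_R|\le CR\,\mathbb E|\nabla\rho|\le CR\sqrt{I(\rho)}. \tag{5}$$

Since $\mathbb E[\rho_RV]=\mathbb E[\rho V_R]$, we get $\Lambda_L(V)\le\operatorname{ess\,sup}V_R+CR^2L^2\|V\|_\infty^2$. Let $L\to0$ and optimize over $R$. ∎

Part (b) of Theorem 1 follows by exchanging infima. We also obtain

$$\max\{\mu^+,\bar\mu+|p|_{\bar A}^2\}\le H_0(p)\le H_L(p)\le C(1+|p|^2). \tag{6}$$

Hence $H_L$ is continuous, and $W_L$ is compact with $0$ in its interior.

For part (a), replace $\tau_x$ by $\tau_{x/L}$. This preserves $\mathcal G$ and turns $I$ into $L^{-2}I$. So we may take $L=1$ and drop the subscript.

### Step 1. Upper bound

We use Davies' exponential weights. Let $q\in\mathcal G\cap L^\infty$, $p=\mathbb Eq$ and $\gamma=\Lambda(\mu+|q|_A^2)>0$. Write $q=\nabla\Phi$ with $\Phi(0)=0$. The ergodic theorem and the Arzelà–Ascoli theorem give $\Phi(x)=p\cdot x+o(|x|)$ almost surely.

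Let $\Phi_n$ be the truncation of $\Phi$ at levels $\pm n$, and $w=e^{\Phi_n}u$. By (4),

$$\frac12\frac d{dt}\int w^2\le\int\big((\mu+|q|_A^2)w^2-|\nabla w|_A^2\big)\le\gamma\int w^2.$$

Letting $n\to\infty$ and using the local $L^2$–$L^\infty$ estimate, we get $u(t,x)\le Ce^{\gamma t-\Phi(x)}$ for $t\ge1$.

By compactness there are $\delta>0$ and finitely many such pairs $(p_i,\gamma_i)$ with $\max_i(p_i\cdot v-\gamma_i)\ge\delta$ for all $v\in\partial((1+\varepsilon)W)$. If $x=stv$ with $s\ge1$, then $\gamma_it-p_i\cdot x\le-\delta st$ for some $i$. This proves the exponential decay.

### Step 2. Unbounded fields do not lower $H$

We claim that

$$\Lambda(\mu+|q|_A^2)\ge H(\mathbb Eq)\qquad\text{for all }q\in\mathcal G. \tag{7}$$

Suppose the left side is a finite number $\gamma$. By (4), the integrals of $|q|^2$ over unit balls are uniformly bounded. So the local average $q_\delta$ belongs to $\mathcal G\cap L^\infty$.

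Fix $k>1$. For small $\delta$ we have $A(x)\le kA(x')$ whenever $x-x'\in Q_\delta$. Jensen's inequality then gives $|q_\delta|_A^2\le k(|q|_A^2)_\delta$ and $I(\rho_\delta)\le kI(\rho)$. Therefore

$$\mathbb E[\rho|k^{-2}q_\delta|_A^2]\le k^{-3}\mathbb E[\rho_\delta|q|_A^2]\le k^{-3}\big(\gamma-\mathbb E[\rho_\delta\mu]\big)+k^{-2}I(\rho).$$

Using (5) and maximizing over $\rho$, we find

$$H(k^{-2}\mathbb Eq)\le k^{-3}\gamma+(1-k^{-3})\|\mu\|_\infty+\frac{C\delta^2}{1-k^{-2}}.$$

Let $\delta\to0$ and then $k\downarrow1$ to obtain (7).

### Step 3. Duality

Fix $v\in\operatorname{int}W$. By (6), $2\kappa_0:=\min_p(H(p)-p\cdot v)>0$. On $\mathcal G\times\mathcal P$ define

$$J(q,\rho)=\mathbb E[\rho(\mu+|q|_A^2)]-I(\rho)-v\cdot\mathbb Eq.$$

This is convex, continuous and coercive in $q$, and concave in $\rho$.

By (7), the weakly compact sets $\{q:J(q,\rho)\le\kappa_0\}$ have empty intersection. So there are $\rho_1,\dots,\rho_n$ with $\max_iJ(q,\rho_i)>\kappa_0$ for all $q$. Separate $(-\infty,\kappa_0)^n$ from the convex set $\bigcup_q\prod_i[J(q,\rho_i),\infty)$. This gives convex weights $t_i$ with $\sum t_iJ(\cdot,\rho_i)\ge\kappa_0$. For $\rho=\sum t_i\rho_i$, concavity yields

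$$\kappa:=\min_qJ(q,\rho)\ge\kappa_0>0.$$

Let $q_*$ be the minimizer and $j=2\rho Aq_*$. The Euler equation says that $\mathbb Ej=v$ and $j\perp L^2_{\rm pot}$. In particular, $v\cdot\mathbb Eq_*=2\mathbb E[\rho|q_*|_A^2]$ and $\mathbb E[j\cdot\nabla\log\rho]=0$. Consequently the field

$$h=\rho\mu-\rho\Big|q_*-\frac{\nabla\rho}{2\rho}\Big|_A^2$$

has mean $\mathbb E[\rho\mu]-\mathbb E[\rho|q_*|_A^2]-I(\rho)=\kappa$.

### Step 4. Lower bound

We use a logarithmic functional in the spirit of Nash. The function $\psi=\log u\le0$ solves

$$\partial_t\psi=\nabla\cdot(A\nabla\psi)+|\nabla\psi|_A^2+f/u. \tag{8}$$

Choose $C_1>0$ with $\rho f/u\ge\rho\mu-\kappa/2-C_1u$. Multiply (8) by $\rho$, add $\nabla\cdot(j\psi)=j\cdot\nabla\psi$, and complete the square. In the sense of distributions,

$$\partial_t(\rho\psi)+\nabla\cdot(j\psi-\rho A\nabla\psi)\ge h-\kappa/2-C_1u. \tag{9}$$

Put $\psi_T(t,x)=T^{-1}\psi(Tt,Tx)$ and $g^T(x)=g(Tx)$. Fix $\delta\in(0,1)$ and the ball $B=B_{|v|+2}$. By (3), $\psi_T$ is bounded on $[\delta,1]\times2B$ as $T\to\infty$. Testing the rescaled equation (8) with the square of a spatial cutoff then shows that $\psi_T$ is bounded in $L^2(\delta,1;H^1(B))$.

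Take $0\le\eta\in C_c^\infty(B_\delta)$ with integral $1$, and set

$$N(t)=\int\eta(x-vt)\rho^T(x)\psi_T(t,x)\,dx\le0,\qquad m_T(t)=\max_{|x-vt|\le\delta}u(Tt,Tx).$$

With $\eta$ evaluated at $x-vt$, (9) gives, for $\delta\le t_1\le1$,

$$N(1)-N(t_1)\ge\int_{t_1}^1\!\!\int\Big[(j^T-\rho^Tv)\cdot\psi_T\nabla\eta-\frac{\rho^T}{T}A^T\nabla\psi_T\cdot\nabla\eta+\eta\Big(h^T-\frac\kappa2-C_1m_T\Big)\Big].$$

The field $j-\rho v$ has mean zero. Hence $j^T-\rho^Tv\to0$ weakly in $L^2(B)$, and so strongly in $H^{-1}(B)$. The $H^1$ bound on $\psi_T$ shows that the first two terms tend to zero. Also $\int\eta h^Tdx\to\kappa$, boundedly in $t$. So, uniformly in $t_1$,

$$N(1)-N(t_1)\ge\int_{t_1}^1\Big(\frac\kappa2-C_1m_T(t)\Big)dt-o(1). \tag{10}$$

Put $\vartheta=\kappa/(4C_1)$. Let $s_T$ be the last time in $[\delta,1]$ at which $m_T\ge\vartheta$, with $s_T=0$ if there is none.

Suppose $s_T+\delta\le1$. Apply (3) from a point realizing $m_T(s_T)$, or from the point $(1,0)$ if $s_T=0$. This gives $N(s_T+\delta)\ge-C\delta-o(1)$, with $C$ independent of $\delta$. Then (10) yields

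$$0\ge N(1)\ge-C\delta+\frac\kappa4(1-s_T-\delta)-o(1).$$

In all cases, $s_T\ge1-C'\delta$ for large $T$. Since $\delta$ is arbitrary, $(T,Tv)$ is at distance $o(T)$ from $\{u\ge\vartheta\}$.

Apply this with $T=(1-\varepsilon)t$ to a finite $\varepsilon$-net of $W$ made of interior points. By (3), $\log u(t,\cdot)\ge-C\varepsilon t$ on $tW$ for large $t$. This proves the second limit in (a).

Finally, suppose $\operatorname{ess\,inf}\mu>0$. Choose $s_0,\mu_0>0$ with $f(x,s)\ge2\mu_0s$ for $s\le s_0$. Choose $R$ so that the principal Dirichlet eigenvalue of $-\nabla\cdot A\nabla$ on every ball of radius $R$ is at most $\mu_0$. For $x\in(1-\varepsilon)tW$, let $\phi$ be the principal eigenfunction on $B_R(x)$, with maximum $1$.

The function $s_0e^{\mu_0(t'-t)}\phi$ is a subsolution for $t'\le t$. For large $t$ it lies below $u$ at time $t'=(1-\varepsilon/2)t$, by the limit just proved. Hence $\max_{B_R(x)}u(t-1,\cdot)\ge s_0e^{-\mu_0}$, and (3) bounds $u(t,x)$ from below. ∎

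## 4. Proof of Theorem 2

By (6), we need only an upper bound on $H_0$. Formula (2) then follows by minimizing $H_0(\lambda e)/\lambda$. The idea is to build a gradient field that nearly vanishes wherever the medium is atypical.

Fix $\gamma>\max\{\mu^+,\bar\mu+|p|_{\bar A}^2\}$. Choose $\lambda>|p|_{\bar A}$ and $\varepsilon>0$ with $\bar\mu+\varepsilon+(1+2\varepsilon)\lambda^2<\gamma$.

### Approximate correctors and bad points

By the definition of $\bar A$ and density, there is $\varphi\in\mathcal S^d$ such that the matrix fields

$$P\xi=\xi+\sum_i\xi_i\nabla\varphi_i,\qquad G=P^{\mathsf T}AP$$

satisfy $\mathbb EG\le(1+\varepsilon)\bar A$.

We can take $\varphi=\chi*\varphi^0$ with $\chi$ a smooth compactly supported mollifier. Then $\nabla\varphi=\nabla\chi*\varphi^0$ depends continuously on $\varphi^0\in L^2(\Omega)$. So in the uniquely ergodic case we may take $\varphi^0$ continuous. In the finite-range case we may take it bounded and dependent only on the coefficients in a bounded set.

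Fix $N\ge1$ and let $R$ be large. Call $x$ *good* if

$$\mu_R(x)\le\bar\mu+\varepsilon\quad\text{and}\quad G_R(x)\le(1+2\varepsilon)\bar A,$$

and *bad* otherwise. Let $U$ be the open $NR$-neighbourhood of the bad points in the sup norm. By the ergodic theorem,

$$\pi_R:=\mathbb P(U\cap Q_R\ne\emptyset)\to0\quad\text{as }R\to\infty.$$

Let $\|x\|=|x|_{\bar A^{-1}}$. Let $\mathsf d(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the $\|\cdot\|$-length travelled outside $U$.

**Claim.** *Given $\beta<1$, for all large $R$ we have, almost surely, $\mathsf d(0,y)\ge\beta\|y\|-C(\omega)$ for all $y$.*

If $d=1$, Birkhoff's theorem gives $\mathsf d(0,y)/\|y\|\to\mathbb P(0\notin U)\ge1-\pi_R$. In the uniquely ergodic case, averages of continuous functions converge uniformly, so $U$ is empty for large $R$.

In the finite-range case we use a Peierls argument. Tile space by half-open cubes of side $R$, and *mark* those that meet $U$. Call two cubes adjacent if their closures meet.

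For large $R$, any $m$ cubes include at least $c_Nm$ cubes with independent marks, where $c_N>0$ does not depend on $R$. There are at most $C^n$ connected sets of $n$ cubes containing the cube of the origin. Given $\delta>0$, the probability that one of these sets has at least $\delta n$ marked cubes is at most $(2C\pi_R^{c_N\delta})^n$. For large $R$ this is summable. So, almost surely, every sufficiently large such set has fewer than $\delta n$ marked cubes.

Take a path from $0$ to a distant point $y$. Let $\Gamma$ be the set of the $n$ cubes it meets, and let $\ell$ be its length outside $U$. Project the path by a linear form of norm one whose value at $y$ is $\|y\|$. This shows that

$$\|y\|\le\ell+CR\delta n.$$

At least $(1-3^d\delta)n$ cubes of $\Gamma$ are neither equal nor adjacent to a marked cube of $\Gamma$. In the block of $3^d$ cubes around each of them, the path travels a length at least $cR$ outside $U$. These blocks have bounded overlap, so $(1-3^d\delta)nR\le C\ell$. For small $\delta$ we get $\|y\|\le(1+C\delta)\ell$, with $C$ depending only on $d$ and $\bar A$. This proves the claim.

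### The test field

Choose $\beta<1$ with $\beta\lambda>|p|_{\bar A}$. By the claim,

$$\Phi(x)=\inf_y\{p\cdot y+\lambda\,\mathsf d(x,y)\}$$

is finite. Since $|\Phi(x)-\Phi(x')|\le\lambda\,\mathsf d(x,x')$, we have $|\nabla\Phi|_{\bar A}\le\lambda$, and $\nabla\Phi=0$ on $U$. The function $\Phi(x)-p\cdot x$ is stationary and its truncations lie in $\mathcal S$. Hence $\nabla\Phi\in p+L^2_{\rm pot}$.

The local average $\xi=(\nabla\Phi)_{NR}$ also lies in $p+L^2_{\rm pot}$. It satisfies $|\xi|_{\bar A}\le\lambda$ and $|\nabla\xi|\le C/(NR)$, and it vanishes at every bad point. Put

$$q=\xi+\nabla(\varphi\cdot\xi)\in\mathcal G\cap L^\infty,\qquad\mathbb Eq=p.$$

For $x'\in x+Q_R$ we have $q(x')=P(x')\xi(x)+O(1/N)$. Thus

$$(\mu+|q|_A^2)_R(x)\le\mu_R(x)+\xi(x)\cdot G_R(x)\xi(x)+C/N,$$

with $C$ independent of $N$ and $R\ge1$.

At good points the right side is at most $\gamma+C/N$. The same holds at bad points, because there $\xi(x)=0$, and $\mu_R\le\gamma$ for large $R$. Hence $H_0(p)\le\gamma+C/N$. Since $N$ and $\gamma$ are arbitrary, the theorem follows. ∎

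## 5. Dimension one: proof of Theorem 3

Here $\mathcal G=L^2(\Omega)$, since divergence-free stationary fields are constant. Write $D=b^{-1}\partial_x=\partial_y$, so that $\langle Ds\rangle=0$ for $s\in\mathcal S$. From now on, norms refer to $\langle\cdot\rangle$. For $\gamma>\bar\mu$ put

$$V_\gamma=\frac{a(\gamma-\mu)}{\bar a^2},\qquad\lambda(\gamma)=\langle V_\gamma\rangle^{1/2}=\sqrt{\frac{\gamma-\bar\mu}{\bar a}}.$$

Note that $V_{\gamma_0}-\lambda_0^2=-\lambda_0^2F/b$.

Call $k\in L^\infty(\Omega)$ *admissible* for $(L,\gamma)$ if $\Lambda_L(\mu+a(bk)^2)\le\gamma$. Equivalently,

$$\langle\rho k^2\rangle\le\Big\langle\rho V_\gamma+\frac{(D\rho)^2}{4L^2\rho}\Big\rangle\quad\text{for all }\rho\in\mathcal P.$$

For any $s\in\mathcal S$, integration by parts shows that the right side equals

$$\big\langle\rho(V_\gamma-L^{-1}Ds-s^2)\big\rangle+\Big\langle\rho\Big(s-\frac{D\rho}{2L\rho}\Big)^2\Big\rangle. \tag{11}$$

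In particular,

$$k^2\le V_\gamma-L^{-1}Ds-s^2\ \text{ for some }s\in\mathcal S\quad\Longrightarrow\quad k\text{ is admissible}. \tag{12}$$

The next lemma recovers Freidlin's formula for the speed (see [5]) in our setting.

**Lemma 6.** *Let $\gamma>\Lambda_L(\mu)$. The Riccati equation $L^{-1}Dr+r^2=V_\gamma$ has solutions $r_\pm\in\mathcal S$ such that:*

(i) *$|r_\pm|\le\|V_\gamma\|_\infty^{1/2}$, and $m=(r_+-r_-)/2$ is bounded below by a positive constant.*

(ii) *If $s\in\mathcal S$ and $L^{-1}Ds+s^2\le V_\gamma$, then $s\le r_+$.*

(iii) *The number $\ell_L(\gamma):=\langle r_+\rangle=\langle m\rangle$ is the maximum of $\langle k\rangle$ over admissible $k$. Moreover $\ell_L(\gamma)\le\lambda(\gamma)$, and*

$$c_L=\inf_{\gamma>\Lambda_L(\mu)}\frac\gamma{\ell_L(\gamma)}. \tag{13}$$

*Proof.* By (4), the form $\int(L^{-2}(D\phi)^2+V_\gamma\phi^2)\,dy$ is coercive on $H^1(\mathbb R)$, with a deterministic constant. Define $r_+(y_0)/L$ as the minimum of this integral over $(-\infty,y_0)$, among $H^1$ functions with $\phi(y_0)=1$. Define $-r_-(y_0)/L$ in the same way on $(y_0,\infty)$. These fields are stationary, and coercivity bounds $r_+-r_-$ from below.

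A minimizer solves $D^2\phi=L^2V_\gamma\phi$. Its continuation to $\mathbb R$ has no zero, since otherwise it would yield a nonzero $H^1$ function of zero energy. Thus $r_\pm=D\phi_\pm/(L\phi_\pm)$ for positive solutions $\phi_\pm$, and $r_\pm$ solve the Riccati equation on all of $\mathbb R$. A solution that violates the bound in (i) blows up forward or backward. This proves (i).

Under the hypothesis of (ii), integration by parts gives

$$\int_{-\infty}^{y_0}\big(L^{-2}(D\phi)^2+V_\gamma\phi^2\big)\ge\frac{s(y_0)}L+\int_{-\infty}^{y_0}(L^{-1}D\phi-s\phi)^2,$$

which proves (ii).

Put $n=(r_++r_-)/2$. Then

$$L^{-1}Dm=-2mn,\qquad L^{-1}Dn+m^2+n^2=V_\gamma. \tag{14}$$

Averaging $D\log m$ gives $\langle n\rangle=0$, so $\langle r_+\rangle=\langle m\rangle$. Averaging the Riccati equation gives $\ell_L(\gamma)\le\lambda(\gamma)$.

By (12) with $s=n$, the field $m$ is admissible. Conversely, take $s=n$ and $\rho$ proportional to $1/m$ in (11). Every admissible $k$ then satisfies $\langle k^2/m\rangle\le\langle m\rangle$, so $\langle k\rangle\le\langle m\rangle$ by Cauchy–Schwarz. Formula (13) now follows from the definition of $c_L$ with $q=bk$. ∎

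**Proof of Theorem 3.** If $F\equiv0$, then $q=\lambda_0b$ satisfies $\mu+aq^2=\gamma_0$. So $c_L\le\gamma_0/\lambda_0=c_0\le c_L$.

Conversely, suppose $c_{tL}=c_L$ for some $L>0$ and $t\in(0,1)$. We show that $F\equiv0$.

For $\gamma>\Lambda_L(\mu)$, take $m,n$ as in (14). The field $s=tn$ satisfies

$$V_\gamma-(tL)^{-1}Ds-s^2=m^2+(1-t^2)n^2.$$

By (12) and Lemma 6,

$$\ell_{tL}(\gamma)\ge\big\langle\sqrt{m^2+(1-t^2)n^2}\big\rangle\ge\ell_L(\gamma)+c\langle n^2\rangle, \tag{15}$$

where $c>0$ is uniform for bounded $\gamma$.

Take a minimizing sequence $(\gamma_i)$ for $c_L$ in (13). Since $\gamma_i\ge\mu^+>0$ and $\gamma_i/\lambda(\gamma_i)$ is bounded, we may assume $\gamma_i\to\gamma_*>\bar\mu$. The equality $c_{tL}=c_L$ and (15) force $n_i\to0$ in $L^2$.

By (14), $D(m_i^2)=-4Lm_i^2n_i\to0$ as well. Along a subsequence, these convergences hold almost surely in $L^2_{\rm loc}(\mathbb R)$. Differentiating the second equation of (14) and passing to the limit in distributions gives $DV_{\gamma_*}=0$. By ergodicity, $V_{\gamma_*}=\lambda(\gamma_*)^2>0$. In particular $\gamma_*>\operatorname{ess\,sup}\mu\ge\Lambda_L(\mu)$.

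For $\gamma$ near $\gamma_*$, the field $\sqrt{V_\gamma}$ is admissible by (12). Thus $\langle\sqrt{V_\gamma}\rangle\le\ell_L(\gamma)\le\langle V_\gamma\rangle^{1/2}$, and Taylor expansion gives

$$\ell_L(\gamma)=\lambda(\gamma)+O\big((\gamma-\gamma_*)^2\big).$$

So $\gamma_*$ is an interior minimizer in (13), and hence a critical point of $\gamma/\lambda(\gamma)$. This means $\gamma_*=2\bar\mu$. Since $\gamma_*>\mu^+$, we get $\gamma_*=\gamma_0$. Thus $V_{\gamma_0}=\lambda_0^2$, that is, $F\equiv0$. ∎

## 6. Proof of Theorem 4

**Condition (B).** It is immediate if $\mu^+<\gamma_0$ or $\mu\le\gamma_0$. In the finite-range case, suppose that $\int_0^R(\mu-\mu^+)>2r_0\|\mu\|_\infty+1$ with positive probability. By independence, with positive probability the same holds on any prescribed number of consecutive intervals of length $R$ separated by gaps of length $r_0$. This gives $\mathsf M(\mu)\ge\mu^++1/(R+r_0)$, a contradiction. So (B) holds.

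If $F\equiv0$, everything follows from Theorem 3. Assume $F\not\equiv0$.

### Linearization

Let

$$\mathcal R_\lambda g(y)=L\int_0^\infty e^{-2\lambda Ls}g(y-s)\,ds$$

be the inverse of $L^{-1}D+2\lambda$. Its norm on each $L^p$ is at most $1/(2\lambda)$. Writing $\lambda=\lambda(\gamma)$, put

$$w=r_+-\lambda,\qquad z_\gamma=\mathcal R_\lambda(V_\gamma-\lambda^2),\qquad z=z_{\gamma_0}.$$

The Riccati equation becomes $L^{-1}Dw+2\lambda w+w^2=V_\gamma-\lambda^2$. Inverting the linear part, and also averaging, we obtain

$$w=z_\gamma-\mathcal R_\lambda w^2,\qquad\frac\gamma{\ell_L(\gamma)}=\frac\gamma\lambda\Big(1-\frac{\|w\|_2^2}{2\lambda^2}\Big)^{-1}. \tag{16}$$

By the spectral theorem,

$$\mathcal E(L)=\frac{c_0}{2\lambda_0^2}\|z\|_2^2. \tag{17}$$

We have $\nu\ne0$, and $\nu(\{0\})=0$ by ergodicity. So $cL\le\|z\|_2=o(1)$.

The resolvent identity gives

$$z_\gamma-z=2(\lambda_0-\lambda)\mathcal R_\lambda z+(\gamma-\gamma_0)\,\bar a^{-2}\,\mathcal R_\lambda(a-\bar a).$$

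Since $\langle a-\bar a\rangle=0$, the mean ergodic theorem applies to the last term. Uniformly for $\gamma$ near $\gamma_0$, as $L\to0$,

$$\|z_\gamma-z\|_\infty\le C|\gamma-\gamma_0|,\qquad\|z_\gamma-z\|_2=o(1)\,|\gamma-\gamma_0|. \tag{18}$$

We now prove (a). At the same time we prove that $c_L-c_0\sim\mathcal E(L)$ under the condition

$$\|z\|_4^2=o(\|z\|_2),\qquad\text{and either }\gamma_0=2\bar\mu\text{ or }L=o(\|z\|_2). \tag{19}$$

### Upper bound

By (B), the field $B(x)=\sup_{x'\le x}\int_{x'}^x(\mu-\gamma_0)$ lies in $\mathcal S$. It satisfies $B'\ge\mu-\gamma_0$. Hence $s=-LB/\bar a$ satisfies

$$L^{-1}Ds+s^2\le V_{\gamma_0+C_0L^2}$$

for some $C_0>0$. By (12), $\Lambda_L(\mu)\le\gamma_0+C_0L^2$.

Take $\gamma=\gamma_0+2C_0L^2$. Lemma 6(ii) gives $r_+\ge-CL$. The difference $h=w-z_\gamma$ is a bounded solution of

$$L^{-1}Dh+(\lambda+r_+)h=-wz_\gamma.$$

For small $L$ we have $\lambda+r_+\ge\lambda_0/2$, and $w$ is uniformly bounded. So $|h|\le C\mathcal R_{\lambda_0/4}|z_\gamma|$. With (18) and $\|z\|_2\ge cL$, this gives $\|w\|_p\le C\|z\|_p$ for $p=2,4$. By (16) and (18),

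$$\|w-z\|_2\le C\|z\|_4^2+CL^2.$$

Finally, $\gamma/\lambda-c_0$ is $O(L^2)$, and it is $O(L^4)$ if $\gamma_0=2\bar\mu$. From (13), (16) and (17) we conclude that $c_L-c_0\le C\mathcal E(L)$. Under (19) we get $c_L-c_0\le(1+o(1))\mathcal E(L)$.

### Lower bound

Now choose $\gamma>\Lambda_L(\mu)\ge\mu^+$ with $\gamma/\ell_L(\gamma)\le c_L+L^3$. On this range of $\gamma$,

$$\gamma/\lambda(\gamma)-c_0\ge c\min\{1,(\gamma-\gamma_0)^2\}.$$

So (16) gives

$$c_L-c_0+L^3\ge c\min\{1,(\gamma-\gamma_0)^2\}+\frac{c_0}{2\lambda^2}\|w\|_2^2. \tag{20}$$

The upper bound already proved implies $|\gamma-\gamma_0|+\|w\|_2\le C\|z\|_2$. By (16) and (18),

$$z=w+\mathcal R_\lambda w^2+o(\|z\|_2)\quad\text{in }L^2. \tag{21}$$

Since $w$ is uniformly bounded, $\|z\|_2\le C\|w\|_2$. With (20), this proves (a).

Next, pair (21) with $z$, and use $\|w^2\|_{4/3}\le C\|w\|_2^{3/2}$:

$$\|z\|_2^2\le\|z\|_2\|w\|_2+C\|z\|_4\|z\|_2^{3/2}+o(\|z\|_2^2).$$

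Under (19) this gives $\|w\|_2\ge(1-o(1))\|z\|_2$. Then (20) completes the proof that $c_L-c_0\sim\mathcal E(L)$.

### Proof of (b) and (c)

Put $K(s)=\int_{-s}^0F\,dx$, and define $X(y)$ by $\int_{-X(y)}^0b\,dx=y$. Then $X(y)\le Cy$, and $X(y)/y\to1$ almost surely. Integration by parts gives

$$z(0)=-2\lambda_0^3L^2\int_0^\infty e^{-2\lambda_0Ly}K(X(y))\,dy. \tag{22}$$

In a uniquely ergodic medium, $\gamma_0=2\bar\mu$ and $K(s)=o(s)$ uniformly in $\omega$. So $\|z\|_\infty\to0$. Since $\|z\|_4^2\le\|z\|_\infty\|z\|_2$, condition (19) holds. This proves (b).

In a finite-range medium, split the integral of the centred field $F$ into blocks of length $r_0+1$. The even blocks are independent, and so are the odd ones. The fourth moment bound for independent sums and Doob's inequality give

$$\mathbb E\max_{0\le s\le t}|K(s_0+s)-K(s_0)|^4\le Ct^2\qquad(s_0,t\ge0). \tag{23}$$

Hence $\|K(X(y))\|_4\le C\sqrt y$, and (22) gives $\|z\|_4\le C\sqrt L$.

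On the event $|X(y)-y|\le\varepsilon y$, apply (23) to an interval of length $2\varepsilon y$. On the complement, whose probability tends to zero, use Hölder's inequality. This shows that $\|K(X(y))-K(y)\|_2=o(\sqrt y)$. By (22),

$$z(0)=-\lambda_0^2\tilde z+o(\sqrt L)\quad\text{in }L^2,\qquad\tilde z=L\int_0^\infty e^{-2\lambda_0Lx}F(-x)\,dx.$$

Deleting the range $x\le r_0+1$ changes $\tilde z$ by $O(L)$ and makes it independent of $b(0)$. Therefore

$$\langle\tilde z^2\rangle=\mathbb E\tilde z^2+o(L)=\frac L{4\lambda_0}\int_{\mathbb R}e^{-2\lambda_0L|x|}\,\mathbb E[F(0)F(x)]\,dx+o(L)=\frac{\sigma^2L}{4\lambda_0}+o(L).$$

By (17), $\mathcal E(L)=\gamma_0\sigma^2L/8+o(L)$. If $\sigma>0$, then (19) holds and (c) follows. If $\sigma=0$, then (c) follows from (a). ∎
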